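\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calL}{\mathcal L}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rank}{rank}
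\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{The optimal shift in stable connectivity over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Morel's theorem, a connective motivic spectrum over a field has no homotopy sheaves in negative degrees. Over a base $S$ this is true after a shift. The known shifts are the Krull dimension for noetherian $S$, due to A.~Druzhinin, and the valuative dimension in general, due to T.~Bouis and A.~Kundu.

We lower the shift for $\PP^1$-spectra over an arbitrary base to a dimension defined by Berkovich spectra. For example, over a valuation ring of any rank it is at most $1$. When the space of $S$ is noetherian, the new shift is the best possible one, and it equals the largest analytic spread of a finitely generated ideal in a local ring of $S$. In general, if finite, it is the best possible one after a purely transcendental extension of the residue field.

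The theorem also extends from henselian local test schemes to pro-smooth affine schemes whose closed points form a noetherian space of dimension $m$, with the shift increased by $m$.
\end{abstract}

\subjclass{14F42, 14G22}
\keywords{stable motivic homotopy groups, connectivity theorems, Berkovich spectrum, analytic spread.}
\maketitle

\section{Introduction}

\subsection{The stable connectivity theorem in $\SH(S)$.}
Call $E\in\SH(S)$ \emph{connective} if it lies in the subcategory generated under colimits and extensions by the spectra $\Sigma^\infty_{\PP^1}Y_+\wedge\Gm^{\wedge j}$, with $Y$ smooth over $S$ and $j\in\ZZ$. This includes $\Sigma^\infty_{\Gm}F$ for every connective $S^1$-spectrum $F$ of Nisnevich sheaves. For an $S$-scheme $U$, let $E(U)$ be the spectrum of maps from $\mathbf 1_U$ to $E_U$, and put
\[E^i(U)=\pi_{-i}E(U)=[U,E\wedge S^i].\]
The connectivity theorem \emph{with shift $d$} is the assertion that $E^i(U)=0$ for all $i>d$, all connective $E$, and all essentially smooth henselian local $U$. Equivalently, the Nisnevich sheaves $\underline\pi^{\PP^1}_{i+j,j}(Y)$ vanish for all $i<-d$, all $j$, and all smooth $Y$.

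Morel \cite{Mor} proved the theorem over a field with shift $0$, and Ayoub \cite{Ayo} showed that over a base a shift is needed. After the work of Schmidt and Strunk \cite{SS} and of Deshmukh, Hogadi, Kulkarni and Yadav \cite{DHKY}, Druzhinin \cite{Dru} obtained the shift $\dim S$ for all noetherian $S$. Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO} treat semilocal $U$ over separated noetherian bases. Bouis and Kundu \cite{BK} removed the noetherian hypothesis, using the valuative dimension $\dim_vS$ as the shift.

We need two smaller invariants. Let $V$ run through the valuation rings of the residue fields of $S$, each taken with a centre $s\in S$. Let $t(V)$ be the transcendence degree of the residue field of $V$ over $k(s)$. Then $\dim_vS=\sup_V(\rank V+t(V))$. Define the \emph{spread} of $S$ by
\[\spr(S)=\sup_V\bigl(\min(\rank V,1)+t(V)\bigr).\]
By the valuative criterion for blow-ups, this is the supremum of the analytic spreads $\dim\bigoplus_nI^n/\fm_sI^n$ of the finitely generated ideals $I\subset\fm_s\subset\calO_{S,s}$. For a noetherian scheme it equals $\dim S$.

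For a ring $R$, let $\calM(R)$ be the compact Hausdorff space of multiplicative seminorms $R\to[0,1]$, see \cite{Ber}. Let $R(t_1,\dots,t_r)$ be the localisation of $R[t_1,\dots,t_r]$ at the polynomials whose coefficients generate the unit ideal. Put
\[\bd(R)=\sup_{r\geq0}\ \dim\calM\bigl(R(t_1,\dots,t_r)\bigr).\]
The dimension of a compact space is defined in section \ref{sec:van}. It equals the covering dimension whenever the latter is finite.

We say that an affine scheme is \emph{of type $m$} if its closed points form a noetherian space of dimension at most $m$. So semilocal schemes are of type $0$.

\begin{theorem}\label{th:main}
Let $R$ be any ring and let $E\in\SH(R)$ be connective. Let $U$ be a cofiltered limit of smooth affine $R$-schemes, and assume that $U$ is of type $m$. Then
\[E^i(U)=0\quad\text{for all } i>\bd(R)+m.\]
Moreover:
\begin{itemize}
\item[(a)] $\bd(R)\leq\dim_vR$;
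\item[(b)] $\bd(R)\leq e+1$ if $R$ is of finite type, with fibres of dimension at most $e$, over a valuation ring of any rank;
\item[(c)] $\bd(R)=\spr(R)$ if the space $\Spec R$ is noetherian.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{itemize}
\item[(a)] Let $S$ be any nonempty scheme, and let $d,m\geq0$ be integers with $d\leq\spr(S)$. Then over some local ring of $S$ there are a connective $E$ and a pro-smooth affine scheme $U$ of type $m$ with $E^{d+m}(U)\neq0$. For $m=0$ the scheme $U$ is essentially smooth and henselian local.
\item[(b)] Let $R\neq0$ be any ring such that $e=\dim\calM(R)$ is finite. Then $E^e(\Spec R)\neq0$ for some connective $E\in\SH(R)$.
\end{itemize}
\end{theorem}

A vanishing range holds for all connective spectra as soon as it holds for the generators, and generators spread out from a local ring of $S$ to $S$. So the two theorems determine the shift.

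\begin{corollary}\label{cor:exact}
Let $S$ be a nonempty scheme whose local rings have noetherian underlying spaces. The connectivity theorem holds in $\SH(S)$ with shift $d$ if and only if $d\geq\spr(S)$.
\end{corollary}

Likewise the range in theorem \ref{th:main} is optimal for every $m$ whenever $\Spec R$ is a noetherian space. Over a valuation ring that is not a field the optimal shift is exactly $1$, whereas \cite{BK} gives the rank, which may be infinite. For a field extension $L/k$, the ring $k+tL[[t]]$ has Krull dimension $1$ and optimal shift $1+\trdeg(L/k)$. So the Krull dimension gives no bound for non-noetherian schemes. Over noetherian schemes the new part of theorem \ref{th:main} is the class of schemes $U$.

\begin{remark}
For any local ring $R$ with $\bd(R)<\infty$, theorem \ref{th:sharp}(b) shows that the bound $\bd(R)$ is attained over the base $R(t_1,\dots,t_r)$ for a suitable $r$. So $\bd$ is the least bound for local $U$ that is unchanged by $R\mapsto R(t)$. When $\Spec R$ is not a noetherian space, we do not determine the optimal shift over $R$ itself. We also make no improvement for $S^1$-spectra. In fact theorem \ref{th:main} is false for them, see proposition \ref{prop:S1}.
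\end{remark}

\subsection{The two steps of the proof.}
As in \cite{Mor} and \cite{Dru}, an injectivity theorem reduces the problem to a neighbourhood of the generic points of the fibres, and a vanishing theorem deals with that neighbourhood. We strengthen both steps.

\subsection{The injectivity theorem.}
Theorem \ref{th:inj} is proved by one explicit homotopy, with no presentation lemma. The homotopy is a framed correspondence in the sense of Voevodsky \cite{GP}. Homotopies of this kind over local bases are used in \cite{DKO}. Its equations are chosen by a general position argument on the maximal spectrum, in the manner of Serre and Swan \cite{Swa}. Over a field, the closest earlier statement is Levine's form of Chow's moving lemma \cite{Lev}.

\subsection{The vanishing theorem.}
Theorem \ref{th:van} says that $E^i(\Spec B)=0$ for $i>\dim\calM(B)$. Its main input is the Milnor excision theorem of Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK}, which allows us to ignore valuations of higher rank. The passage from blow-up descent to a sheaf on a Berkovich space appears for $K$-theory in the work of Dahlhausen \cite{Dah} and Scholze \cite{Sch}.

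\subsection{The results that we use.}
For $E\in\SH(S)$, the functor $E(-)$ on quasi-compact quasi-separated $S$-schemes has the following properties.
\begin{itemize}
\item[(E1)] It takes cofiltered limits with affine transition maps to colimits \cite[Proposition C.12]{Hoy14}.
\item[(E2)] It satisfies descent for Nisnevich squares and abstract blow-up squares \cite[Proposition 6.24]{Hoy17}. By (E1) this covers the blow-up of any finitely generated ideal, and $E(-)$ ignores nil ideals.
\item[(E3)] It takes Milnor squares to cartesian squares \cite[Corollary 1.2]{EHIK}. For rings this means that if $A\to A'$ maps an ideal $I$ isomorphically onto an ideal of $A'$, then $E(A)\simeq E(A')\times_{E(A'/I)}E(A/I)$.
\item[(E4)] If $E$ is connective, then $E^i(Y)=0$ for $i>\dim_vY$. This is the known vanishing theorem. See \cite[Sections 3 and 4]{Dru}, and \cite[Theorem 2.4, Corollary 2.6]{BK} for non-noetherian $Y$. We apply it only to schemes of finite type over a field and to valuation rings of rank one.
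\end{itemize}

\section{Injectivity theorem}

\begin{theorem}\label{th:inj}
Let $U$ be an affine scheme of type $m$. Let $X$ be an affine scheme \'etale over $\A^n_U$, with $n>m$, and let $\Delta\colon U\to X$ be a section. Let $\Gamma\subset\PP^n_U$ be a finitely presented closed subscheme whose fibres have dimension less than $n-m$, and let $W\subset X$ be its preimage. Then the morphism
\[U_+\xrightarrow{\ \Delta\ }X_+\to X/(X-W)\]
is zero in $\SH(U)$.
\end{theorem}

\begin{corollary}\label{cor:inj}
In this situation let $E\in\SH(U)$. If $\beta\in E^i(X)$ vanishes on $X-W$, then $\Delta^*\beta=0$.
\end{corollary}

Let $P\subset U$ be the set of points $z$ such that the closed points are dense in $\overline{\{z\}}$. These points correspond to the irreducible closed subsets of the space of closed points. So $P$ is a sober noetherian space. Let $\delta(z)\leq m$ be the dimension of the closure of $z$ in $P$. For $Y$ of finite type over $U$, put
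\[\rho(Y)=\sup_{z\in P}\bigl(\delta(z)+\dim Y_z\bigr),\qquad \dim\emptyset=-\infty.\]
A point $y\in Y_z$, $z\in P$, is \emph{critical} if $\delta(z)+\trdeg(k(y)/k(z))=\rho(Y)$. There are finitely many critical points, by lemma \ref{lm:critical} below. Passing to a subscheme that avoids them lowers $\rho$ by at least one. If $Y$ is proper and $\rho(Y)<0$, then $Y$ is empty, because its image in $U$ is closed and contains no closed point.

\begin{proof}[Proof of theorem \ref{th:inj}]
After a translation, the coordinates $x_1,\dots,x_n$ of $\A^n_U$ vanish on $\Delta$. By Zariski's main theorem, $X$ is open in a scheme $\overline X$ finite over $\PP^n_U$. Let $\overline W\subset\overline X$ be the preimage of $\Gamma$, and put $\partial=\overline W-X$. The closed subsets $\partial$ and $\Delta$ of $\overline X$ are disjoint, and $\rho(\overline W)\leq n-1$. Using a power of the pullback of $\calO(1)$, embed $\overline X$ in a projective space over $U$. We choose its coordinates $y_0,y_1,\dots$ so that $y_0$ is invertible on $X$ and $y_j/y_0=x_j$ for $1\leq j\leq n$.

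\emph{Step 1: two systems of equations.}
By graded prime avoidance, choose forms $h_1,\dots,h_n$ of positive degrees such that $h_j$ vanishes at no critical point of $\overline W\cap V(h_1,\dots,h_{j-1})$. Then
\begin{equation}\label{eq:h}\overline W\cap V(h_1,\dots,h_n)=\emptyset.\end{equation}
This remains true if the $h_j$ are replaced by powers.

Let $I_\partial$ and $I_\Delta$ be the homogeneous ideals of $\partial$ and $\Delta$. We choose forms $g_1,\dots,g_n$ in turn. At step $j$, replace $h_j$ by a high power, of degree $r_j$. Since $I_\partial+I_\Delta^2$ contains all forms of large degree, there is $g_j$ with
\[g_j\equiv h_j \bmod I_\partial,\qquad g_j\equiv y_jy_0^{r_j-1}\bmod I_\Delta^2.\]
By lemma \ref{lm:avoid} below, applied to the ideal $I_\partial I_\Delta^2$, we may also require that $g_j$ vanishes at no critical point of
\[Y_{j-1}=(W-\Delta)\cap V(g_1,\dots,g_{j-1}).\]
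Then $\rho(Y_n)<0$. The map $g=(g_j/y_0^{r_j})_j\colon X\to\A^n_U$ is \'etale along $\Delta$, so $\Delta$ is open and closed in $\overline X\cap V(g_1,\dots,g_n)$. This zero set misses $\partial$ by \eqref{eq:h}. Hence $Y_n$ is closed in $\overline W$, so it is proper and therefore empty. Thus
\begin{equation}\label{eq:g}W\cap g^{-1}(0)=W\cap\Delta.\end{equation}

Define $\varphi\colon X\times\A^1\to\A^n$ by $\varphi_j=((1-\lambda)g_j+\lambda h_j)/y_0^{r_j}$. On $\partial\times\A^1$ the numerators equal the $h_j$, so they have no common zero there. Hence
\[Z=(W\times\A^1)\cap\varphi^{-1}(0)\]
is proper over $\A^1_U$. Being affine, it is finite. Its fibre at $\lambda=1$ is empty by \eqref{eq:h}, and its fibre at $\lambda=0$ is $W\cap\Delta$ by \eqref{eq:g}.

\emph{Step 2: the homotopy.}
Put $\TT=\A^1/(\A^1-0)$. Extend $x$ to a closed immersion $(x,x')\colon X\to\A^n_U\times\A^c=\A^N_U$. The map $X\times\A^c\to\A^N_U$ given by $(p,a)\mapsto(x(p),x'(p)+a)$ is \'etale, and it restricts to this immersion on $X\times0$. Let $B$ be smooth over $U$, and let $D\subset X_B$ be a closed subscheme finite over $B$. Nisnevich excision gives a collapse map
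\[c_D\colon B_+\wedge\PP^N/\PP^{N-1}\to\PP^N_B/(\PP^N_B-D)\simeq X_B/(X_B-D)\wedge\TT^c.\]
It is compatible with base change and with shrinking $D$.

Take $B=\A^1_U$ and $D=Z$. Compose $c_Z$ with the map $X_B/(X_B-Z)\to X/(X-W)\wedge\TT^n$ given by the projection and $\varphi$. We get an $\A^1$-homotopy
\[\tau_\lambda\colon U_+\wedge\PP^N/\PP^{N-1}\to X/(X-W)\wedge\TT^N\]
in which $\tau_1$ is constant.

It remains to identify $\tau_0$. Let $X'\subset X$ be an open neighbourhood of $\Delta$ on which $g$ is \'etale with $g^{-1}(0)=\Delta$. Put $\Theta=X'/(X'-\Delta)$. Then $g\colon\Theta\to\TT^n$ and $c_\Delta$ are equivalences. The map $\tau_0$ is $c_\Delta$ followed by the $\TT^c$-suspension of
\[\Theta\xrightarrow{\ \mathrm{diag}\ }X_+\wedge\Theta\xrightarrow{\ \mathrm{can}\wedge g\ }X/(X-W)\wedge\TT^n.\]
The map $\mathrm{diag}$ is homotopic to $\Delta\wedge\mathrm{id}_\Theta$. Indeed, it extends over the deformation to the normal cone of $\Delta$ in $X'$. The fibres of the deformation at $0$ and $1$ induce equivalences on the quotient spaces, by homotopy purity \cite[\S3.2]{MV}, and the fibre at $0$ maps to $X$ through $\Delta$. So, up to an equivalence of the source, $\tau_0$ is the $\TT^N$-suspension of the morphism in the theorem.
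\end{proof}

\begin{lemma}\label{lm:critical}
A scheme $Y$ of finite type over $U$ has finitely many critical points.
\end{lemma}
\begin{proof}
Let $z\in P$. Noether normalisations of affine charts of $Y_z$ spread out over a neighbourhood of $z$ in $\overline{\{z\}}$. Every other point $z'\in P$ of this neighbourhood has $\dim Y_{z'}\leq\dim Y_z$ and $\delta(z')<\delta(z)$, so there is no critical point over it. By noetherian induction on $P$, only finitely many fibres contain critical points. A critical point is a generic point of its fibre.
\end{proof}

\begin{lemma}\label{lm:avoid}
Let $J$ be a homogeneous ideal, and let $p_1,\dots,p_l$ be points of the projective space outside $V(J)\cup V(y_0)$. For all large $r$, every form of degree $r$ is congruent modulo $J$ to a form that vanishes at no $p_k$.
\end{lemma}
\begin{proof}
Order the points so that no point is a specialisation of an earlier one. Choose a form $F_k\in J$ that vanishes at $p_1,\dots,p_{k-1}$ but not at $p_k$. Multiply it by a power of $y_0$ to bring it to degree $r$. For $k=1,\dots,l$ in turn, add $F_k$ to the current form if that form vanishes at $p_k$.
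\end{proof}

\section{Vanishing theorem}\label{sec:van}

For a compact Hausdorff space $K$, let $\dim K$ be the least $e\geq-1$ such that $\pi_{-i}\Gamma(K,\calF)=0$ for all $i>e$ and all sheaves of spectra $\calF$ with connective stalks. It is at least the integral cohomological dimension, and it is at most the covering dimension \cite[Theorem 7.2.3.6]{Lur}. So by Alexandrov's theorem it equals the covering dimension when that is finite.

Extension by zero shows that a closed subspace has dimension at most $\dim K$, and that the dimension of a finite closed union is the maximum of the dimensions. For a map $p\colon K'\to K$, proper base change \cite[Corollary 7.3.1.18]{Lur} gives
\begin{equation}\label{eq:hurewicz}\dim K'\leq\dim K+\sup_x\dim p^{-1}(x).\end{equation}

Let $B$ be a ring. A point $x\in\calM(B)$ has a kernel $\{g:|g(x)|=0\}$ and a centre $\{g:|g(x)|<1\}$ in $\Spec B$. Let $T\subset\Spec B$ be \emph{pro-open}, that is, an intersection of quasi-compact open subsets. The points with centre in $T$ form a closed subspace $\calM(T)\subset\calM(B)$. Put $E(T)=\varinjlim_GE(G)$, where $G$ runs through the quasi-compact open subsets containing $T$.

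\begin{theorem}\label{th:van}
Let $B$ be any ring, let $T\subset\Spec B$ be pro-open, and let $E\in\SH(B)$ be connective. Then $E^i(T)=0$ for all $i>\dim\calM(T)$.
\end{theorem}

For $f\in B$, let $\calL_f(T)\subset\calM(T)$ be the closed subspace $\{|f|=1/2\}$. Raising seminorms to positive powers identifies the open set $\{0<|f|<1\}$ with $\calL_f(T)\times(0,1)$. Pull a sheaf back from $\calL_f(T)$ to this open set and extend it by zero. This shifts its global sections by one degree, so for nonempty $T$ we have
\begin{equation}\label{eq:link}1+\dim\calL_f(T)\leq\dim\calM(T).\end{equation}

We recall the Zariski--Riemann space of $(B,f)$, see \cite[Chapter II]{FK}. Let $I$ run through the finitely generated ideals that contain a power of $f$. Let $\calZ$ be the limit of the closed subsets $V(f)$ of the blow-ups $\mathrm{Bl}_I\Spec B$. This spectral space is the adic spectrum of $B[1/f]$ for the $f$-adic topology. Its points are the valuations $v\leq1$ on $B$ such that $v(f)\neq0$ and $v(f)^k\to0$. For $I=(g_0,\dots,g_r)$, the rational subset
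\[\calZ(g/g_0)=\{v: v(g_j)\leq v(g_0)\text{ for all }j\}\]
is the preimage of the chart $\Spec B[g_1/g_0,\dots,g_r/g_0]$. These subsets form a basis of quasi-compact opens. Passage to the rank one coarsening is a continuous map $q\colon\calZ\to\calL_f(B)$. Specialisations stay within the fibres of $q$. The fibre $q^{-1}(x)$ is the space of valuation rings of the residue field of the valuation $x$ that contain the image of $B$.

\begin{proof}[Proof of theorem \ref{th:van}]
We may assume that $T\neq\emptyset$, so $i>0$. For $f\in B$ and a $B$-scheme $Y$, put
\[\Phi(Y)=\Fib\bigl(E(Y)\to E(Y/f)\times E(Y[1/f])\bigr).\]
We claim that $\Phi(T)$ is the spectrum of global sections of a sheaf on $\calL_f(T)$ with $(-1)$-connective stalks. By \eqref{eq:link}, the claim implies that
\[E^i(T)\to E^i(T/f)\times E^i(T[1/f])\]
is injective. The same then holds for the preimage of $T$ in the spectrum of any localisation of a quotient of $B$, since its space $\calM$ is closed in $\calM(T)$. So the theorem follows from (E1), (E4) for fields, and lemma \ref{lm:zorn} below.

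Let us prove the claim. On each $\mathrm{Bl}_I\Spec B$, the functor $\Phi$ is a Zariski sheaf that vanishes outside $V(f)$. By (E2) these sheaves are compatible under direct image. So they define a sheaf $\calG$ on $\calZ$, whose value on the preimage of a quasi-compact open subset $Y$ of a blow-up is $\Phi(Y)$. Restrict $\calG$ to the preimage of $T$, and take the direct image along $q$. We get a sheaf on $\calL_f(T)$ with global sections $\Phi(T)$.

Let $x\in\calL_f(T)$ have kernel $\fp$. Consider the subsets $\calZ(g/g_0)$ for which $g_1$ is a power of $f$ and $|g_j(x)|<|g_0(x)|$ for all $j\geq1$. They form a filtered family, and each contains the preimage of a neighbourhood of $x$. Conversely, their images lie in the compact sets $\{|g_j|\leq|g_0|\}$. These compact sets intersect in $\{x\}$, as one sees by comparing powers of any $g\in B$ with powers of $f$. So the family is cofinal with the preimages of the neighbourhoods of $x$. Put
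\[O=\{u\in B_\fp:|u(x)|\leq1\},\qquad \fm=\{u\in B_\fp:|u(x)|<1\}.\]
The colimit of the rings $B[g/g_0]$ over the family is the subring $B_x=\operatorname{im}(B)+\fm$ of $O$. By (E1), the stalk at $x$ is $\varinjlim_G\Phi(G\times_B\Spec B_x)$.

Now we apply (E3) twice. The rings $B_x\subset O$ share the ideal $\fm$ and become equal after inverting $f$. In both rings $\fm$ contains $f$ and is nil modulo $f$, since for $u\in\fm$ we have $u^k/f\in\fm$ for large $k$. Hence
\[\Phi(G\times_B\Spec B_x)\simeq\Phi(G\times_B\Spec O)=\Phi(O).\]
The last equality holds because $O$ is local and the centre of $x$ lies in $G$.

Next, $O$ and $O[1/f]=B_\fp$ share the ideal $\fp B_\fp$, which is contained in $fO$. Hence $\Phi(O)\simeq\Phi(V)$, where $V=O/\fp B_\fp$ is a valuation ring of rank one. By (E4), the spectrum $E(V)$ is $(-1)$-connective, while $E(V/f)$ and $E(V[1/f])$ are connective. So $\Phi(V)$ is $(-1)$-connective, as claimed.
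\end{proof}

\begin{lemma}\label{lm:zorn}
Let $H$ be a functor from the $B$-algebras of the form $B'=\Sigma^{-1}B/I$ to abelian groups. Assume that $H$ commutes with filtered colimits and vanishes on fields and on the zero ring. Assume that $H(B')\to H(B'/f)\times H(B'[1/f])$ is injective for all $B'$ and all $f\in B$. Then $H(B)=0$.
\end{lemma}
\begin{proof}
Let $0\neq\alpha\in H(B)$. By Zorn's lemma there is a maximal pair, consisting of an ideal $I$ and a multiplicative set $\Sigma$, such that $\alpha$ is nonzero in $H(\Sigma^{-1}B/I)$. By maximality and injectivity, every $f\in B$ lies in $I$ or in $\Sigma$. So $\Sigma^{-1}B/I$ is a field or zero, which is a contradiction.
\end{proof}

To apply theorem \ref{th:van} we need bounds on the dimension of $\calM$.

\begin{proposition}\label{prop:dim}
Let $B$ be a nonzero ring.
\begin{itemize}
\item[(1)] $\dim\calM(B)=\sup_{f\in B}(1+\dim\calL_f(B))$.
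\item[(2)] $\dim\calM(B)\leq\dim_vB$.
\item[(3)] $\dim\calM(B)\leq\spr(B)$ if the space $\Spec B$ is noetherian.
\item[(4)] $\dim\calM(B)\leq1$ if $B$ is a valuation ring.
\item[(5)] If $B'$ is a localisation of a $B$-algebra of finite type with fibres of dimension at most $e$, then $\dim\calM(B')\leq\dim\calM(B)+e$.
\item[(6)] Neither $\dim_v$ nor $\spr$ increases on passing from $B$ to $B(t_1,\dots,t_r)$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) One inequality is \eqref{eq:link}. For the other, let $i$ exceed the right side, and let $\calF$ have connective stalks. Apply lemma \ref{lm:zorn} to $H(B')=\pi_{-i}\Gamma(\calM(B'),\calF)$. The subspaces $\calM(B'/f)$ and $\calM(B'[1/f])$ are $\{|f|=0\}$ and $\{|f|=1\}$. So the kernel in the lemma is a quotient of $\pi_{-i}\Gamma_c(\calL_f(B')\times(0,1),\calF)$. This group vanishes by \eqref{eq:hurewicz}.

(2) We first show that every closed $K\subset\calL_f(B)$ satisfies
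\begin{equation}\label{eq:retract}\dim K\leq\sup_{x\in K}\ (\text{Krull dimension of }q^{-1}(x)).\end{equation}
The right side is the Krull dimension of the spectral space $q^{-1}(K)$, and hence also of its Hochster dual $K'$. The inclusion $K\to K'$ of the rank one points is continuous, because rational subsets meet $K$ in closed sets. The map $q\colon K'\to K$ is continuous, because the preimage of a closed set is closed in $\calZ$ and stable under generisation. So $K$ is a retract of $K'$, and $\Gamma(K,\calF)$ is a retract of $\Gamma(K',q^*\calF)$. The homotopy dimension of a spectral space is at most its Krull dimension \cite[Theorem 3.12]{CM}. This proves \eqref{eq:retract}.

A chain of length $e$ in $q^{-1}(x)$ gives a valuation of rank at least $e+1$. So (2) follows from (1).

(3) Let $\calF$ be a sheaf on $\calL_f(B)$ with connective stalks, and let $i\geq\spr(B)$. By (1) it suffices to prove that $\pi_{-i}\Gamma(\calL_f(B),\calF)=0$.

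The functor $G\mapsto\Gamma(\calL_f(G),\calF)$ is a sheaf on $\Spec B$. Its local cohomology at a point $s$ is $\Gamma_c(\calL^s,\calF)$, where $\calL^s\subset\calL_f(B_s)$ is the open set of points with centre $s$. Apply \eqref{eq:retract} to the ring $B_s$ and to compact subsets of $\calL^s$. The fibres of $q$ over them consist of valuations trivial on $k(s)$, on fields of transcendence degree at most $\spr(B)-1$. So these compact sets have dimension at most $\spr(B)-1$. Passing to the colimit over the relatively compact open subsets, we get $\pi_{-i}\Gamma_c(\calL^s,\calF)=0$.

Thus a class of degree $i$ with support in a nonempty closed subset of $\Spec B$ vanishes near a generic point of that subset. So it comes from a class with smaller support. By noetherian induction it is zero.

(4) Any power of an element of $B$ is comparable under divisibility with any power of $f$. So $\calL_f(B)$ has at most one point, and (1) applies.

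(5) Localisations give closed subspaces, and finite Zariski covers give finite closed covers. So we may assume that $B'$ is quasi-finite over $B[t_1,\dots,t_e]$. A quasi-finite map has finite fibres on $\calM$. The fibres of $\calM(B[t])\to\calM(B)$ are Berkovich discs, which have dimension one \cite{Ber}. Now use \eqref{eq:hurewicz}.

(6) Let $W$ be a valuation ring of a residue field of $B(t_1,\dots,t_r)$, with centre $y$. Choose a valuation of $k(y)$ centred at a closed point. Extend it to the residue field of $W$, using the Gauss extension on a transcendence basis, and compose $W$ with the result. This lowers neither $\rank W$ nor $t(W)$. So we may assume that $y$ is closed. Then $y$ is the generic point of a fibre of $\A^r_B$.

Let $V$ be the restriction of $W$ to the corresponding residue field of $B$. Let $a$ be the rational rank of the quotient of their value groups. Abhyankar's inequality bounds the transcendence degree of the residue extension of $W/V$ by $r-a$. Hence $t(W)+a\leq t(V)$. We also have $\rank W\leq\rank V+a$. These two inequalities give both assertions.
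\end{proof}

\section{Connectivity theorem}

\begin{proof}[Proof of theorem \ref{th:main}]
Let $\alpha\in E^i(U)$ with $i>\bd(R)+m$. By (E1) it comes from a class $\beta\in E^i(X)$ along a map $U\to X$, where $X$ is smooth and affine over $R$.

We may assume that $X$ is \'etale over $\A^n_R$ with $n>m$. Indeed, embed $X$ in $\A^n_R$. A splitting of the tangent sequence gives a map from the normal bundle to $\A^n_R$ that is \'etale along the zero section. Replace $X$ by an affine neighbourhood of the zero section on which this map is \'etale. That neighbourhood retracts onto $X$.

For each standard chart of $\PP^n_R$, and each ordering $t_1,\dots,t_n$ of its coordinates, consider the pro-open subset
\[\Spec R(t_1,\dots,t_{n-m})[t_{n-m+1},\dots,t_n].\]
Let $T_0$ be the union of these finitely many subsets. It contains every point of $\PP^n_R$ of transcendence degree at least $n-m$ over its image in $\Spec R$. Let $T\subset X$ be the preimage of $T_0$. By proposition \ref{prop:dim}(5), the space $\calM(T)$ is a finite union of closed subspaces of dimension at most $\bd(R)+m$. So $\beta$ vanishes on $T$ by theorem \ref{th:van}.

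By compactness of the constructible topology, $\beta$ vanishes on the preimage of a quasi-compact open subset $G\supset T_0$ of $\PP^n_R$. The fibres of $\Gamma=\PP^n_R-G$ have dimension less than $n-m$. Change the base to $U$, and let $\Delta\colon U\to X_U$ be the graph of $U\to X$. Corollary \ref{cor:inj} gives $\alpha=\Delta^*\beta=0$.

The remaining assertions follow from proposition \ref{prop:dim}. Part (a) follows from (2) and (6). Part (b) follows from (4) and (5), since $V(t_1,\dots,t_r)$ is a valuation ring whenever $V$ is one. If $\Spec R$ is a noetherian space, then so is $\Spec R[t_1,\dots,t_r]$ by \cite{OP}, and (3) and (6) give $\bd(R)\leq\spr(R)$. The opposite inequality follows from the vanishing just proved and theorem \ref{th:sharp}(a), whose proof does not use theorem \ref{th:main}.
\end{proof}

\section{Optimality of the shift}

Both parts of theorem \ref{th:sharp} use the loop of an elliptic curve with multiplicative reduction. The connective spectra come from the next lemma.

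\begin{lemma}\label{lm:push}
Let $p\colon Z\to\Spec R$ be proper and finitely presented, with fibres of dimension at most $r$. If $H\in\SH(R)$ is connective, then so is $p_*p^*H[r]$.
\end{lemma}
\begin{proof}
By the projection formula we may take $H=\mathbf 1$. By approximation and proper base change we may take $R$ of finite type over $\ZZ$. Over a base of finite dimension, connectivity can be tested on the residue fields \cite[Proposition B.3]{BH}. So let $R$ be a field. By Morel's theorem and injectivity, it then suffices that the sections over the function fields $L$ of smooth varieties are connective in all weights, see \cite[Theorem 2.3]{Hoy15}. This is (E4) for $Z_L$.
\end{proof}

\subsection{The spread.}
Here we use the rational motivic cohomology spectrum $H\QQ$. It is connective and stable under base change. On regular noetherian schemes of finite dimension, $H^a(-,\QQ(w))$ is the weight $w$ part of rational $K_{2w-a}$ \cite[Section 14.2]{CD}. So on such schemes it vanishes for $a>2w$, and on smooth varieties it equals $\CH^w_\QQ$ for $a=2w$. Recall that rational Chow groups inject under extension of the ground field.

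\begin{proof}[Proof of theorem \ref{th:sharp}(a)]
If $d\geq1$, put $n=d-1$, and choose a nontrivial valuation ring $V$ with $t(V)\geq n$. Let $(R,\fm,k)$ be the local ring of $S$ at its centre. If $d=0$, put $n=0$ and take any local ring of $S$. Put $w=n+m$.

\emph{The test scheme.}
Choose an elliptic curve $C$ over $R$ as follows. If $k$ has characteristic $p$, lift an ordinary curve over $\mathbb F_p$. Otherwise take $y^2=x^3+x$. Put $A=C^w$, and let $\xi$ be the generic point of $A_k$. Let $U$ be the henselisation of
\[(C-0)^m\times_R\Spec\calO_{A,\xi}\]
along its fibre over $\fm$. Its closed points are those of $(C-0)^m_{k(\xi)}$. So $U$ is of type $m$, and it is henselian local if $m=0$.

Restrict the class of the diagonal along the natural map $C^n\times_RU\to A\times_RA$. We get
\[\gamma\in H^{2w}(C^n\times_RU,\QQ(w)).\]
By lemma \ref{lm:diag} below, $\gamma$ has nonzero image $\gamma_L\in\CH^w(U_L)_\QQ$ for every field-valued point $\Spec L\to C^n_k$ over the generic point. For $d=0$ this finishes the proof, with $E=H\QQ(m)[m]$.

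\emph{The spectrum.}
Let $d\geq1$. Choose $u_1,\dots,u_n\in V$ whose residues are algebraically independent over $k$. Write $u_j=g_j/f$, where $g_j\in R$, $f\in\fm$, and $f\neq0$ in $V$. Let $Y\subset C^n$ be the preimage, under the finite map $C^n\to(\PP^1)^n$, of the subscheme with the equations $fa_j=g_jb_j$ in the coordinates $(a_j:b_j)$. It is proper over $R$ and finite over $R[1/f]$. After extending $V$, the point $(u_j)$ lifts to a map $\Spec V\to Y$. This map sends the closed point to the generic point of $C^n_k$.

Let $D$ be the projective cubic $y^2+xy=x^3+f$ over $R$, and put $Z=D\times_RY$. Let $p\colon Z[1/f]\to\Spec R[1/f]$ be the projection, and let $j\colon\Spec R[1/f]\to\Spec R$ be the inclusion. By lemma \ref{lm:push}, the spectrum
\[E=j_!p_*H\QQ(w)[w+1]\]
is connective. Localisation and proper base change give an exact sequence
\[H^{2w+1}(Z_U,\QQ(w))\to H^{2w+1}(Z_U/f,\QQ(w))\to E^{w+1}(U).\]
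Since $w+1=d+m$, it suffices to show that the first map is not surjective.

The curve $D/f$ is $\PP^1$ with two sections glued. So (E2) gives a boundary map
\[\theta\colon H^{2w}(Y_U/f,\QQ(w))\to H^{2w+1}(Z_U/f,\QQ(w)).\]
Suppose that $\theta(\gamma)$ extends to $Z_U$.

\emph{Reduction to a discrete valuation ring.}
Pull back along $\Spec V\to Y$, and use (E1) to replace $U$ by a finitely presented scheme. Writing $L$ for the residue field of $V$, we get the following data: a smooth affine $V$-scheme $X$, a nonzero class $\gamma_L\in\CH^w(X_L)_\QQ$, and a class
\[\beta\in H^{2w+1}(D_V\times_VX,\QQ(w))\]
whose restriction to the closed fibre is $\theta(\gamma_L)$.

By (E1), these data and $f$ descend to a noetherian local subring dominated by $V$. Pull them back to a discrete valuation ring that dominates this subring. The Chow class stays nonzero, and $f$ stays a nonzero nonunit. So we may assume that $V$ is a discrete valuation ring.

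Now $D_V$ has a smooth generic fibre and split multiplicative reduction. Let $\widetilde D\to D_V$ be its minimal resolution. The scheme $\widetilde D\times_VX$ is regular, so $\beta$ vanishes on it. Hence $\theta(\gamma_L)$ vanishes on $\widetilde D_L\times X_L$.

On the other hand, $\widetilde D_L$ is a polygon of projective lines. By (E2), the group $H^{2w+1}(\widetilde D_L\times X_L,\QQ(w))$ is the cokernel of
\[\bigoplus_{\text{lines}}\CH^w(\PP^1\times X_L)_\QQ\to\bigoplus_{\text{nodes}}\CH^w(X_L)_\QQ.\]
This is the first cohomology of the dual graph, a circle, with coefficients in $\CH^w(X_L)_\QQ$. The map $\widetilde D_L\to D_L$ has degree one on these circles. So $\theta(\gamma_L)$ corresponds to $\pm\gamma_L\neq0$, which is a contradiction.
\end{proof}

The next lemma is the argument of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{lm:diag}
With $A$ as above and $F=k(A_k)$, the class of the diagonal is nonzero in $\CH^w(\Spec(F\otimes_kF))_\QQ$.
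\end{lemma}
\begin{proof}
The case $w=0$ is clear. Let $w>0$ and suppose the class is zero. Then, with rational coefficients, the diagonal of $A_k$ is a sum of two cycles supported on $B\times A_k$ and $A_k\times B$, for a divisor $B$. Spread out this relation, and specialise it to a finite field $\mathbb F_q$ over which $C$ is ordinary. In characteristic zero this is possible because $y^2=x^3+x$ is ordinary at all primes $p\equiv1\bmod4$.

After enlarging $q$, de Jong's theorem gives a smooth projective alteration $B'$ of $B$, of dimension $w-1$. The two cycles act on $\ell$-adic $H^w(A)$ through $H^w(B')$ and $H^{w-2}(B')(-1)$. By Deligne's theorems, all Frobenius eigenvalues on these two groups are divisible by $q$. The sum of the two actions is the identity, so the same is true of $H^w(A)$. But $H^w(A)$ contains $H^1(C)^{\otimes w}$, which has an eigenvalue that is a $p$-adic unit.
\end{proof}

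\subsection{The dimension of the Berkovich spectrum.}
The spaces $\calM$ glue to a compact Hausdorff space $\calM(Y)$ for every quasi-compact quasi-separated scheme $Y$. Let $H\ZZ$ be the motivic cohomology spectrum. It is stable under base change, and $H\ZZ^i(Y)=H^i_{\mathrm{cdh}}(Y,\ZZ)$, by \cite[Theorems 1.1 and 1.5]{BEM}. It is connective, since this can be tested on the residue fields of $\ZZ$.

\begin{proof}[Proof of theorem \ref{th:sharp}(b)]
For $e=0$ take $E=H\ZZ$. Let $e\geq1$. By proposition \ref{prop:dim}(1), some $\calL_f(R)$ has dimension $e-1$. So the functor $H^{e-1}(\calL_f(R),-)$ on abelian sheaves is nonzero and right exact. It also commutes with sums. The sets
\[O=\{|a_1|<|b_1|,\dots,|a_r|<|b_r|\}\subset\calM(R),\qquad a_j,b_j\in R,\]
induce a basis of the topology of $\calL_f(R)$. Hence $H^{e-1}_c(O\cap\calL_f(R),\ZZ)\neq0$ for one of them. Add the inequalities $|0|<|f|<|1|$ to its definition. Then $O\simeq(O\cap\calL_f(R))\times(0,1)$, and so $H^e_c(O,\ZZ)\neq0$.

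For $a,b\in R$, consider the projective cubic
\[C_{a,b}\colon\quad y^2+bxy=x^3-36ab^3x-ab^5.\]
Where $b=0$ it is cuspidal. Where $b\neq0$, put $u=a/b$ and rescale it to $y^2+xy=x^3-36ux-u$. This cubic has $c_4=1+1728u$ and discriminant $u(1+1728u)^2$. Its $j$-invariant is $1728+1/u$.

The fibres of $p\colon\calM(C_{a,b})\to\calM(R)$ are the analytifications of these cubics, and their homotopy types are known \cite[Chapter 4]{Ber}. If $|a|\geq|b|$, the cubic is cuspidal or has potentially good reduction, so the fibre is contractible. If $|a|<|b|$, it is a Tate curve or a split nodal cubic, so the fibre retracts onto a circle.

These circles can be oriented simultaneously. Over $\{|a|<|b|\}$, consider the open set $\{|u|^{1/2}<|x|<1\}$. On it $|y(y+x)|<|x|^2$, so it is the disjoint union of the open sets where $|y|<|x|$ and where $|y+x|<|x|$. On the first one take the function $(1-|x|)/(1-|u|^{1/2})$. It extends by zero to a continuous map from $p^{-1}\{|a|<|b|\}$ to $\mathbb R/\ZZ$. In each fibre the first set is an open annulus whose skeleton is an arc of the circle. So the map has degree $\pm1$ on each circle. Using also the section at infinity, we get
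\[Rp_*\ZZ\simeq\ZZ\oplus\ZZ_{\{|a|<|b|\}}[-1],\]
where the subscript denotes extension by zero. The same holds over any $R$-scheme.

Let $p\colon Z\to\Spec R$ now be the fibre product of the $r$ curves $C_{a_j,b_j}$. By the projection formula, applied one factor at a time, $H^e_c(O,\ZZ)$ is a direct summand of $H^{e+r}(\calM(Z),\ZZ)$. By lemma \ref{lm:cdh} below, the latter group is $E^e(\Spec R)$ for $E=p_*H\ZZ[r]$. This spectrum is connective by lemma \ref{lm:push}.
\end{proof}

For related comparisons see \cite{Dah} and \cite{MoV}.

\begin{lemma}\label{lm:cdh}
For every quasi-compact quasi-separated $Y$ we have $H^*_{\mathrm{cdh}}(Y,\ZZ)\simeq H^*(\calM(Y),\ZZ)$.
\end{lemma}
\begin{proof}
Both sides satisfy (E1), so we may work with schemes of finite type over $\ZZ$. Consider a Nisnevich square or an abstract blow-up square, given by $Y'\to Y$ and an open or closed subscheme $Y_0\subset Y$. Then $\calM(Y_0)$ is closed in $\calM(Y)$. Over its complement the map $\calM(Y')\to\calM(Y)$ is bijective, by Hensel's lemma or by the valuative criterion. So $R\Gamma(\calM(-),\ZZ)$ is a cdh sheaf.

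It remains to see that its value on a valuation ring is $\ZZ$. By continuity we may assume that the rank is finite. Then $\calM$ is a point or a chain of closed intervals.
\end{proof}

\begin{remark}
In theorem \ref{th:main} one cannot replace $\bd$ by $\spr$ for all rings. Let $K=\mathbb F_2(\pi,x_1,\dots,x_n)$. Let $J$ be the intersection of the maximal ideals of all valuations $v$ of $K$ with residue field $\mathbb F_2$ and $v(\pi)>0$. Then $R=\mathbb F_2+J$ is a local ring with fraction field $K$. Every $u\in K$ satisfies an equation $u+u^2=c(1+u+u^2)^2$ with $c\in J$. This equation is nontrivial modulo every prime of $R$, so $\spr(R)=1$. But the monomial valuations give an $n$-cube in $\calL_\pi(R)$. Since $\dim_vR\leq n+1$, we get $\dim\calM(R)=n+1$. By theorem \ref{th:sharp}(b), some connective $E$ has $E^{n+1}(\Spec R)\neq0$.
\end{remark}

\subsection{The case of $S^1$-spectra.}
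Call an object of $\SH_{S^1}(R)$ connective if it lies in the subcategory generated under colimits and extensions by the smooth schemes.

\begin{proposition}\label{prop:S1}
There are a ring $R$ with $\bd(R)=1$, a pro-smooth affine $R$-scheme $U$ of type $1$, and a connective $F\in\SH_{S^1}(R)$ with $F^3(U)\neq0$.
\end{proposition}
\begin{proof}
Let $O$ be the semilocal ring of $\Spec\mathbb C[s]$ at $s=0$ and $s=1$, and put $O'=O[\sqrt{s(s-1)}]$. Let $L\subset L'$ be their fraction fields. Put $V=L[\pi]_{(\pi)}$ and $R=O+\pi V$. The ring $R$ has four primes, and its local rings are valuation rings. So $\bd(R)=\spr(R)=1$.

Let $\mathcal A$ be the N\'eron model of $y^2+xy=x^3+\pi$ over $V\otimes_LL'$, regarded as a smooth $R$-scheme. Its fibre over $L$ is $\mathbb G_{m,L'}$, with a coordinate $z$. Let $Y$ be smooth and connected over $R$. Every map from its generic point to $\mathcal A$ extends to $Y$. Indeed, $\sqrt{s(s-1)}$ is then a regular function on the normal scheme $Y$. This forces the two closed fibres of $Y$ to be empty, and the N\'eron property applies. So the sheaf $\ZZ[\mathcal A]$ is birational and $\A^1$-invariant, and it has no higher Nisnevich cohomology.

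Let $\mathcal D(Y)$ be the group of units on $Y\otimes_RO'$ that equal $1$ on the two reduced closed fibres. This sheaf is the kernel of an epimorphism between finite direct images of $\Gm$ from regular bases. So it is strictly $\A^1$-invariant. The element $(z,1)$ of $\mathcal D(\mathcal A)=\calO^\times(\mathbb G_{m,L'})^2$ defines a map $\ZZ[\mathcal A]\to\mathcal D$. Let $Q$ be its cofibre, and put $F=Q[-1]$.

We claim that $F$ is connective. By localisation this can be tested at the four points $\iota$ of $\Spec R$. By Morel's theorem \cite{Mor}, $\iota^*Q$ has no negative homotopy sheaves, and $M=\underline\pi_0\iota^*Q$ is strictly $\A^1$-invariant. We must show that $M=0$, or equivalently that the map $\mathcal D\to\iota_*M$ is zero. At the generic point this is clear.

Let $\iota$ be a closed point, and let $u\in\mathcal D(Y)$. The function $1+\lambda(u-1)$ is a section of $\mathcal D$ on a neighbourhood of the closed fibres of $Y\times\A^1$. Since $M$ is $\A^1$-invariant, $u$ maps to zero.

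At the point $\Spec L$, the sheaf $M$ is a quotient of the Weil restriction $G=\mathrm{Res}_{L'/L}\Gm$ in which $(z,1)$ and its conjugate $(1,z)$ vanish. So $M$ vanishes on smooth $L'$-schemes. The complement of $G$ in $\A^2_L-0$ is a smooth curve over $L'$. By homotopy purity, the universal section in $M(G)$ extends over this curve, and then over the origin. So it is constant, and hence zero. This proves the claim.

Let $X$ be a punctured complex elliptic curve, and let $U$ be the Zariski localisation of $X_R$ along its two closed fibres. It is of type $1$. The group $F^3(U)=H^2(U,\mathcal D)$ contains the cokernel of
\[\Pic(U\otimes_RO')\to\Pic(X)\oplus\Pic(X).\]
The scheme $U\otimes_RO'$ is a localisation of $X\times\Gm$, so its Picard group comes from $X$. Hence the cokernel is $\Pic(X)\neq0$.
\end{proof}

\end{document}
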